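\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BB}{\mathfrak{B}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\title{Lattice points of semisimple groups in arbitrary boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove sharp upper bounds, uniform in the centre, for the number of points of a lattice in a semisimple Lie group that lie in a box of matrices. They cover every lattice in a simple group in all but finitely many irreducible representations, every cocompact lattice in every representation when no restricted root system of type $A_r$ with $r\ge2$ occurs, and the integer orthogonal and symplectic groups. For irreducible lattices in the first two classes, in the absence of compact factors, we also obtain a uniform asymptotic formula with a power saving.
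\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G\subseteq\GL_n(\R)$ be a connected noncompact semisimple Lie group with Haar measure $\vol$, and let $\Gamma\subseteq G$ be a discrete subgroup. Given a real $n\times n$ matrix $Z$ and $T\ge2$, put
\[
\BB_Z(T)=\prod_{i,j=1}^n[Z_{i,j}-T,Z_{i,j}+T],\qquad N_\Gamma(Z,T)=\#\big(\Gamma\cap\BB_Z(T)\big).
\]
Maucourant \cite[Corollaries 1.1 and 1.2]{Mau} found $d>0$ and an integer $e\ge0$ such that $\vol(G\cap\BB_0(T))$ is asymptotic to a positive multiple of
\[
v(T)=T^d(\log T)^e,
\]
and he proved the same for $N_\Gamma(0,T)$ when $\Gamma$ is an irreducible lattice. We ask whether the centred box is the fullest one up to a constant, that is, whether
\begin{equation}\label{eq:main}
N_\Gamma(Z,T)\ll v(T)\qquad\text{uniformly in }Z.
\end{equation}
Implied constants may depend on $G$ and $\Gamma$, but never on $Z$ or $T$.

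Two cases are known up to small losses. Shparlinski \cite{Shp} proved \eqref{eq:main} for $\SL_n(\Z)$ with an extra factor $\log T$. Answering a question of his, Wurzinger \cite{Wur} recently proved it for $\Sp_m(\Z)\subseteq\GL_{2m}(\Z)$ with an extra factor $T^\varepsilon$. Both groups are defined over $\Z$ by equations that are linear in each column. We show that \eqref{eq:main} is a general property of semisimple groups, which in most cases requires neither such equations nor integrality.

Our hypothesis compares the weights of $G$ on $\R^n$ with the roots. Let $\alpha_1,\dots,\alpha_r$ be the simple restricted roots, and let $\nu_i$ be the coefficient of $\alpha_i$ in the highest root of its irreducible component. A \emph{top weight} is a dominant vertex of the convex hull of the restricted weights of $\R^n$. For $\kappa>0$, consider the condition
\begin{equation}\tag{$\mathrm R_\kappa$}
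\text{every top weight }\lambda=\textstyle\sum_i\lambda_i\alpha_i\text{ satisfies }\kappa\lambda_i\ge\nu_i\text{ whenever }\lambda_i\ne0.
\end{equation}
If $\R^n$ is irreducible, the highest weight is the only top weight, and $(\mathrm R_\kappa)$ says that $\|\Ad g\|\ll\|g\|^\kappa$ on $G$. The condition is mild (Lemma~\ref{lem:R}). For each $\kappa$ it holds in all but finitely many irreducible representations of a simple group. Adjoint representations satisfy $(\mathrm R_1)$. \emph{Every} representation satisfies $(\mathrm R_2)$ unless the restricted root system has a component of type $A_r$ with $r\ge2$.

\begin{theorem}\label{thm:upper}
The bound \eqref{eq:main} holds in each of the following cases:
\begin{enumerate}
\item $G$ satisfies $(\mathrm R_1)$ and $\Gamma$ is any discrete subgroup;
\item $G$ satisfies $(\mathrm R_2)$ and $\Gamma$ is any cocompact lattice.
\end{enumerate}
\end{theorem}

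For example, a cocompact lattice in $\Sp_m(\R)$ has $O(T^{m(m+1)})$ points in every box, although its entries need not be integers and, for $m=1$, need not be algebraic. The exception in type $A$ is genuine: for every $n\ge3$ there is a cocompact lattice in $\SL_n(\R)$ with $\sup_ZN_\Gamma(Z,2)=\infty$ (Proposition~\ref{prop:counter}).

The standard representations of the orthogonal and symplectic groups usually fail $(\mathrm R_1)$, and their integer points are usually not cocompact. We settle these groups by a second argument.

\begin{theorem}\label{thm:forms}
Let $Q$ be a nonsingular integer $n\times n$ matrix and $\Gamma=\{\gamma\in\GL_n(\Z):\gamma^tQ\gamma=Q\}$. Then, uniformly in $Z$,
\[
N_\Gamma(Z,T)\ll_Q\begin{cases}
T^{p(q-1)}&\text{if $Q$ is symmetric of signature $(p,q)$, where $1\le p<q$,}\\
T^{p(p-1)}\log T&\text{if $Q$ is symmetric of signature $(p,p)$, where $p\ge2$,}\\
T^{p(p+1)}&\text{if $Q$ is skew-symmetric and $n=2p$.}
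\end{cases}
\]
\end{theorem}

By \cite{Mau}, each bound is the true order of magnitude for $Z=0$. The last line is Wurzinger's theorem without the factor $T^\varepsilon$.

Under slightly stronger hypotheses, Theorem~\ref{thm:upper} can be refined to an asymptotic formula.

\begin{theorem}\label{thm:asymp}
Suppose that $G$ has no compact factors and that $\Gamma$ is an irreducible lattice. Assume either that
\begin{enumerate}
\item $\R^n$ is irreducible and $G$ satisfies $(\mathrm R_\kappa)$ for some $\kappa<1$, or that
\item $G$ satisfies $(\mathrm R_2)$ and $\Gamma$ is cocompact.
\end{enumerate}
Then there is $\delta>0$ such that, uniformly in $Z$,
\[
N_\Gamma(Z,T)=\frac{\vol(G\cap\BB_Z(T))}{\vol(G/\Gamma)}+O(T^{d-\delta}).
\]
\end{theorem}

The counting methods of Duke--Rudnick--Sarnak \cite{DRS}, Eskin--McMullen \cite{EM} and Gorodnik--Nevo \cite{GN} apply to well-rounded sets. Wurzinger \cite[\S1]{Wur} points out two obstacles to using them here. A distant box is unstable under multiplication by elements near the identity, and its Haar measure is hard to estimate. The following geometric statement removes both. Write $B_T=\{g\in G:\|g\|\le T\}$, where $\|\cdot\|$ is an operator norm.

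\begin{theorem}\label{thm:cover}
Let $\kappa\in\{1,2\}$ and assume $(\mathrm R_\kappa)$. There is a constant $C$ such that, for $T\ge1$, every set $S\subseteq G$ with $\|g-g'\|\le T$ for all $g,g'\in S$ is covered by at most $C$ sets $g_1B_{CT}g_2$ with $g_1,g_2\in G$. If $\kappa=1$, one may take $g_2=1$.
\end{theorem}

We expect \eqref{eq:main} to hold for the integer points of every semisimple $\Q$-subgroup of $\GL_n$, but we do not prove this in full. Our results leave out non-cocompact lattices in representations that fail $(\mathrm R_1)$, other than those of Theorem~\ref{thm:forms}, and the representations in type $A$ that fail $(\mathrm R_2)$.

\subsection*{Proof strategy}
Consider $G=\SL_2(\R)$ and a box centred at $\diag(R,R^{-1})$, with $R$ much larger than $T$. The determinant equation forces the lower right entry of any $g\in G$ in the box to be $O(T^2/R)$. Multiplying $g$ on both sides by $\diag(\sqrt{T/R},\sqrt{R/T})$ therefore gives a matrix of size $O(T)$.

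In general, two matrices at distance at most $T$ have nearly the same singular subspaces for those singular values that are much larger than $T$. This attaches a precision $e^{-y_i}$ to each simple root, and the $y_i$ limit how far the box can be translated without spreading out. We translate as far as these linear constraints allow. An argument on the Dynkin diagram shows that this is always far enough. One-sided translates of a ball can be counted in any discrete group, and two-sided translates in any cocompact lattice, which gives Theorem~\ref{thm:upper}. Theorem~\ref{thm:asymp} follows because semialgebraic subsets of a centred ball are automatically well-rounded enough.

For Theorem~\ref{thm:forms} we follow \cite{Wur} in counting some columns first and their completions afterwards. We choose the columns according to the singular values, count them with theta sums, and count the completions by packing in a smaller group.

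\section{Preliminaries}

\subsection{Roots and weights}
We refer to \cite{Kna} for the structure theory. After a conjugation we may assume that $G$ is stable under transposition \cite{Mos}. Let $\|\cdot\|$ be the Euclidean operator norm, let $K=G\cap\mathrm O_n(\R)$, and let $\mathfrak a$ be a maximal abelian space of symmetric matrices in the Lie algebra $\mathfrak g$. Then $G=K\exp(\mathfrak a^+)K$, where $\mathfrak a^+$ is the closed positive chamber. Let $P$ be the standard minimal parabolic subgroup and $\bar{\mathfrak n}=\bigoplus_{\beta>0}\mathfrak g_{-\beta}$.

The restricted weight spaces give an orthogonal decomposition $\R^n=\bigoplus_{\chi\in\Pi}V_\chi$. By the representation theory of $\mathfrak{sl}_2$, the number $\langle\chi,\alpha^\vee\rangle$ is an integer for each $\chi\in\Pi$ and each root $\alpha$, and
\begin{equation}\label{eq:sl2}
\langle\chi,\alpha^\vee\rangle>0\quad\Longrightarrow\quad 0\ne\mathfrak g_{-\alpha}V_\chi\subseteq V_{\chi-\alpha}.
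\end{equation}
For $b\in\mathfrak a^+$, the number $\log\|e^b\|$ is the maximum of $\lambda(b)$ over the top weights $\lambda$.

We identify $\{1,\dots,r\}$ with the nodes of the Dynkin diagram. For a top weight $\lambda$, put $\Sigma_\lambda=\{i:\langle\lambda,\alpha_i^\vee\rangle>0\}$, and let $I_\lambda$ be the union of the components that meet $\Sigma_\lambda$. The inverse of an irreducible Cartan matrix has positive entries, so $\lambda_i>0$ for $i\in I_\lambda$ and $\lambda_i=0$ otherwise.

\begin{lemma}\label{lem:R}
\begin{enumerate}
\item For each $\kappa>0$, all but finitely many irreducible representations of a noncompact simple group satisfy $(\mathrm R_\kappa)$.
\item Adjoint representations satisfy $(\mathrm R_1)$.
\item If no component of the restricted root system has type $A_r$ with $r\ge2$, then $(\mathrm R_2)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H_1,\dots,H_r\in\mathfrak a$ be dual to the simple roots. Then $\lambda_i=\Lambda(H_i)$, where $\Lambda$ is a highest weight of the complexified representation for a compatible ordering. The element $H_i$ is dominant and has a nonzero component in each simple factor of $\mathfrak g_{\mathbb C}$. Hence all fundamental weights are positive on it, and $\Lambda(H_i)\to\infty$ as $\Lambda\to\infty$.

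(2) The top weights are the highest roots of the components.

(3) We may work in a single component contained in $I_\lambda$, with highest root $\theta$. If $-1$ lies in its Weyl group, then $-s_\theta\lambda$ is conjugate to $\lambda$, so $\lambda+s_\theta\lambda$ has nonnegative coefficients. The claim follows because $2\lambda=(\lambda+s_\theta\lambda)+\langle\lambda,\theta^\vee\rangle\theta$ and $\langle\lambda,\theta^\vee\rangle\ge1$. The remaining types are $E_6$ and $D_r$ with $r\ge5$ odd. There every fundamental weight satisfies $2\lambda_i\ge\nu_i$, by \cite[Plates IV and V]{Bou}.
\end{proof}

Condition $(\mathrm R_2)$ gives $\lambda_i\ge1/2$ on $I_\lambda$. At most nodes we need more.

\begin{lemma}\label{lem:path}
Assume $(\mathrm R_2)$ and let $\lambda$ be a top weight. If a simple path in the Dynkin diagram starts in $\Sigma_\lambda$, then $\lambda_i\ge1$ at each of its nodes $i$, except possibly the last.
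\end{lemma}

\begin{proof}
Let $i$ be a node of the path other than the last. The claim is clear if $\nu_i\ge2$. Suppose that $\nu_i=1$ and that the component is not of type $A$. Then $i$ is an end node of the diagram, and its neighbour $k$ has $\nu_k=2$. The path must start at $i$, so
\[
1\le\langle\lambda,\alpha_i^\vee\rangle\le2\lambda_i-\lambda_k\le2\lambda_i-1.
\]

In type $A_{N-1}$, writing $m_l=\langle\lambda,\alpha_l^\vee\rangle$, we have
\[
\lambda_i=\frac1N\sum_lm_l\min(i,l)\big(N-\max(i,l)\big).
\]
By symmetry, assume that the labels increase along the path. Then $i\le N-2$, and $m_k\ge1$ for some $k\le i$. If $m_l\ge1$ for some $l>i$, then $N\lambda_i\ge(N-i)+i$. Otherwise $\lambda_i=(N-i)\lambda_{N-1}\ge1$.
\end{proof}

\subsection{Counting in translates of a ball}

\begin{lemma}\label{lem:pack}
Let $T\ge2$. Then $\#(\Gamma\cap g_1B_T)\ll v(T)$ uniformly in $g_1\in G$. If $\Gamma$ is cocompact, there is a constant $C$ such that every set $g_1B_Tg_2$ lies in $\gamma_1B_{CT}\gamma_2$ for some $\gamma_1,\gamma_2\in\Gamma$.
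\end{lemma}

\begin{proof}
Choose a compact neighbourhood $U$ of the identity whose translates $\gamma U$, $\gamma\in\Gamma$, are disjoint. If $\gamma\in g_1B_T$, then $\gamma U$ lies in $g_1B_TU$, which has volume $O(v(T))$. For the second claim, write $G=\Gamma\Omega=\Omega\Gamma$ with $\Omega$ compact.
\end{proof}

\section{Covering a box by translates of a ball}\label{sec:cover}

In this section we prove Theorem~\ref{thm:cover}. Fix $\kappa$, $T$ and $S$ as in its statement and put $\tau=\log T$. All constants depend only on $G$. Note that $(\mathrm R_1)$ implies $(\mathrm R_2)$.

\subsection{Normalising the set}
For each $g\in S$ choose a decomposition $g=k(g)e^{a(g)}k'(g)$ with $k(g),k'(g)\in K$ and $a(g)\in\mathfrak a^+$. Let $\mathcal U$ be a small symmetric neighbourhood of the identity in $K$; how small is determined in the proof of Lemma~\ref{lem:flag}. We may split $S$ into $O(1)$ parts and multiply each part on both sides by elements of $K$, since the balls are bi-$K$-invariant. So we may assume that
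\begin{enumerate}
\item a single ordering of $\Pi$ makes the numbers $\chi(a(g))$ nonincreasing for all $g\in S$;
\item $k(g),k'(g)\in\mathcal U$ for all $g\in S$;
\item $S$ contains a point $e^a$ with $a\in\mathfrak a^+$.
\end{enumerate}
The singular values of $g$ are the $e^{\chi(a(g))}$, with multiplicities $\dim V_\chi$. By (1) and Weyl's perturbation inequality,
\begin{equation}\label{eq:weyl}
\big|e^{\chi(a(g))}-e^{\chi(a)}\big|\le T\qquad(g\in S,\ \chi\in\Pi).
\end{equation}
For each node $i$ define
\[
y_i=\max\Big(0,\ \max_{\chi\in\Pi,\ \langle\chi,\alpha_i^\vee\rangle>0}\chi(a)-\tau\Big),\qquad u_i=\inf_{g\in S}\alpha_i(a(g)).
\]
Thus $0\le u_i\le\alpha_i(a)$.

\subsection{Rigidity of the singular subspaces}
Every $k\in\mathcal U$ can be written as $k=\exp(Y)p$, where $p\in P$ is near the identity and $Y=\sum_{\beta>0}Y_\beta$ is small, with $Y_\beta\in\mathfrak g_{-\beta}$.

\begin{lemma}\label{lem:flag}
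Let $g\in S$ and let $k$ be $k(g)$ or $k'(g)^{-1}$. If $\alpha_i(a)\ge n$, then $\|Y_\beta\|\ll e^{-y_i}$ for every positive root $\beta$ in which $\alpha_i$ occurs.
\end{lemma}

\begin{proof}
We may assume that $y_i>0$. Let $\chi$ attain the maximum defining $y_i$. One of the $n$ open intervals $(\chi(a)-l-1,\chi(a)-l)$, $0\le l<n$, contains no number $\chi'(a)$ with $\chi'\in\Pi$. Call it $(s-1,s)$. Put $W=\bigoplus_{\chi'(a)\ge s}V_{\chi'}$, and let $\pi$ be the orthogonal projection onto $W^\perp$.

We first argue as in Wedin's $\sin\Theta$ theorem \cite{Wed}. Let $\xi$ and $\xi'$ be the norms of $\pi k(g)^{-1}|_W$ and $\pi k'(g)|_W$. For $w\in W$, the identity $\pi k(g)^{-1}g=e^{a(g)}\pi k'(g)$, the bound $\|g-e^a\|\le T$ and \eqref{eq:weyl} give
\[
\|\pi k(g)^{-1}e^aw\|\le\big((e^{s-1}+T)\xi'+T\big)\|w\|.
\]
Since $\|w\|\le e^{-s}\|e^aw\|$ and $\xi'\le1$, we get $\xi\le e^{-1}\xi'+2Te^{-s}$. The same argument for $g^t$ gives this with $\xi$ and $\xi'$ interchanged. Hence $\xi,\xi'\le4Te^{-s}\ll e^{-y_i}$. The two off-diagonal blocks of an orthogonal matrix have equal norms, so $\|\pi k|_W\|\ll e^{-y_i}$. As $P$ preserves $W$, it follows that
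\begin{equation}\label{eq:F}
F(Y):=\pi\exp(Y)|_W=O(e^{-y_i}).
\end{equation}

The stabiliser of $W$ in $\mathfrak g$ contains the Lie algebra of $P$, so it is a standard parabolic subalgebra. We have $V_\chi\subseteq W$, while $V_{\chi-\alpha_i}\subseteq W^\perp$ because $\alpha_i(a)\ge n$. By \eqref{eq:sl2}, the stabiliser does not contain $\mathfrak g_{-\alpha_i}$. Its intersection $\mathfrak s$ with $\bar{\mathfrak n}$ is therefore a sum of spaces $\mathfrak g_{-\beta}$ for roots $\beta$ in which $\alpha_i$ does not occur.

The smooth map $F$ on $\bar{\mathfrak n}$ vanishes on $\mathfrak s$, and its derivative at $0$ has kernel exactly $\mathfrak s$. Thus $\|F(Y)\|\gg\operatorname{dist}(Y,\mathfrak s)$ in a neighbourhood of $0$. There are only finitely many possible spaces $W$, so $\mathcal U$ can be fixed in advance such that this applies. The lemma now follows from \eqref{eq:F}.
\end{proof}

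\subsection{Choosing the translation}
Consider the elements $c\in\mathfrak a$ whose coordinates $c_i=\alpha_i(c)$ satisfy $0\le c_i\le u_i$ and
\begin{equation}\label{eq:budget}
\sum_{i\in D,\ y_i\le t}\nu_ic_i\le\kappa t
\end{equation}
for every component $D$ of the diagram and every $t\in\{0\}\cup\{y_i:i\in D\}$. They form a compact set containing $0$. Fix an element $c$ of this set that maximises $\sum_ic_i$. Since $c_i\le u_i$, we have $a(g)-c\in\mathfrak a^+$ for all $g\in S$.

\begin{lemma}\label{lem:conj}
For $k$ as in Lemma~\ref{lem:flag}, we have $\|e^{-c/\kappa}ke^{c/\kappa}\|\ll1$.
\end{lemma}

\begin{proof}
Write $k=\exp(Y)p$. The conjugate of $p$ is bounded because $c$ is dominant. It remains to show that $e^{\beta(c)/\kappa}Y_\beta$ is bounded for each positive root $\beta$. Let $t$ be the largest $y_i$ such that $\alpha_i$ occurs in $\beta$ and $\alpha_i(a)\ge n$, with $t=0$ if there is none. Then $\|Y_\beta\|\ll e^{-t}$ by Lemma~\ref{lem:flag}. The root $\beta$ is supported on one component, with coefficients at most $\nu_i$, and the nodes with $\alpha_i(a)<n$ have $c_i<n$. Hence \eqref{eq:budget} gives $\beta(c)\le\kappa t+O(1)$.
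\end{proof}

\begin{lemma}\label{lem:enough}
For every top weight $\lambda$ and every $g\in S$, we have $\lambda(a(g)-c)\le\tau+O(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:weyl} we have $\lambda(a(g))\le\max(\lambda(a),\tau)+\log2$. Since $\lambda(c)\ge0$, it suffices to prove that $\lambda(c)\ge\lambda(a)-\tau-O(1)$.

For each component $D$, let $t_D$ be the largest admissible $t$ for which \eqref{eq:budget} is an equality; it is one for $t=0$. If $i\in D$ and $y_i>t_D$, then $c_i$ occurs only in strict inequalities \eqref{eq:budget}, so $c_i=u_i$ by maximality. From now on let $t$ be the largest $t_D$ with $D\subseteq I_\lambda$. Applying $(\mathrm R_\kappa)$ in a component where it is attained, we obtain
\begin{equation}\label{eq:lc}
\lambda(c)\ge t+M,\qquad\text{where}\quad M=\sum_{i\in I_\lambda,\ y_i>t}\lambda_iu_i.
\end{equation}
Put $s=\tau+t+1$. We are done if $\lambda(a)\le s$. So assume that $\lambda(a)>s$; we must show that
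\begin{equation}\label{eq:M}
M\ge\lambda(a)-s-O(1).
\end{equation}

For each $j\in I_\lambda$ choose a shortest path $\mathcal P_j$ from $\Sigma_\lambda$ to $j$, in such a way that initial segments of chosen paths are chosen paths. Put
\[
\chi_j=\lambda-\sum_{i\in\mathcal P_j}\alpha_i,\qquad\psi_j=\chi_j+\alpha_j.
\]
We have $\langle\psi_j,\alpha_j^\vee\rangle>0$, since either $j\in\Sigma_\lambda$ and $\psi_j=\lambda$, or a neighbour of $j$ precedes it on the path. By \eqref{eq:sl2} and induction along the path, $\psi_j$ and $\chi_j$ are weights. Their values at $a$ do not increase along a path. The definition of $y_j$ and \eqref{eq:weyl} give
\begin{align}
\psi_j(a)>s&\quad\Longrightarrow\quad y_j>t,\label{eq:imp1}\\
\chi_j(a)>s&\quad\Longrightarrow\quad\alpha_j(a(g))=\alpha_j(a)+O(1)\ \text{ for all }g\in S.\label{eq:imp2}
\end{align}

Call $j$ an \emph{exit} if $\psi_j(a)>s\ge\chi_j(a)$. In that case \eqref{eq:weyl} gives $u_j\ge\psi_j(a)-s-O(1)$, and \eqref{eq:imp2} applies to the earlier nodes of $\mathcal P_j$. Summing and using \eqref{eq:imp1}, we find for every exit $j$ that
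\begin{equation}\label{eq:exit}
\sum_{i\in\mathcal P_j}u_i\ge\lambda(a)-s-O(1),\qquad\text{and}\quad y_i>t\ \text{ for all }i\in\mathcal P_j.
\end{equation}
There are three cases.

Suppose that some exit $j$ has $\lambda_j\ge1$. By Lemma~\ref{lem:path}, we have $\lambda_i\ge1$ on all of $\mathcal P_j$, so \eqref{eq:exit} gives \eqref{eq:M}.

Suppose that there are two distinct exits $j$ and $j'$. Neither lies on the path of the other. Since $\lambda_j,\lambda_{j'}\ge1/2$, Lemma~\ref{lem:path} shows that $2\lambda_i\ge\mathbf 1_{\mathcal P_j}(i)+\mathbf 1_{\mathcal P_{j'}}(i)$ for all $i$. Averaging the two inequalities \eqref{eq:exit} gives \eqref{eq:M}.

Finally, suppose that there is no exit, or a single exit $j$ with $\lambda_j<1$. In the latter event $j$ lies on no other path, by Lemma~\ref{lem:path}. So the path of any $i\in I_\lambda$ that is not an exit contains no exit, whence $\chi_i(a)>s$. For these $i$ we have $\alpha_i(a(g))=\alpha_i(a)+O(1)$ by \eqref{eq:imp2}. Since $\lambda(a(g))=\lambda(a)+O(1)$ by \eqref{eq:weyl}, the same holds at the exit, if there is one. By \eqref{eq:imp1}, every $i\in I_\lambda$ has $y_i>t$. Therefore
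\begin{equation}\label{eq:all}
M=\sum_{i\in I_\lambda}\lambda_iu_i\ge\lambda(a)-O(1),
\end{equation}
which implies \eqref{eq:M}.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:cover}}
Let $g\in S$ and write $k=k(g)$, $k'=k'(g)$. As $a(g)-c$ is dominant, Lemma~\ref{lem:enough} gives $\|e^{a(g)-c}\|\ll T$. If $\kappa=1$, then
\[
e^{-c}g=(e^{-c}ke^{c})\,e^{a(g)-c}\,k'
\]
has norm $O(T)$ by Lemma~\ref{lem:conj}. If $\kappa=2$, the same holds for
\[
e^{-c/2}ge^{-c/2}=(e^{-c/2}ke^{c/2})\,e^{a(g)-c}\,(e^{-c/2}k'^{-1}e^{c/2})^t.
\]
Since $c$ does not depend on $g$, the theorem follows.\qed

\medskip
When there is room in $(\mathrm R_1)$, distant sets are covered by smaller balls.

\begin{proposition}\label{prop:far}
Suppose that $\R^n$ is irreducible and that $(\mathrm R_{1/\varrho})$ holds for some $\varrho>1$. Let $S$ be as in Theorem~\ref{thm:cover}, and suppose that $\|g\|\ge R\ge T$ for all $g\in S$. Then $S$ is covered by $O(1)$ left translates of $B_{T'}$, where $T'\ll1+T(T/R)^{\varrho-1}$.
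\end{proposition}

\begin{proof}
Run the proof above with $\kappa=1$. There is one top weight $\lambda$, and $\lambda(a)\ge\log R$. Since $\lambda_i\ge\varrho\nu_i$, the inequality \eqref{eq:lc} improves to $\lambda(c)\ge\varrho t+M$. If $\lambda(a)\le s$, or if there is an exit, then this and \eqref{eq:exit} give $\lambda(c)\ge\varrho(\lambda(a)-\tau)-O(1)$. Otherwise \eqref{eq:all} holds. In either case
\[
\lambda(a(g)-c)\le\max\big(0,\ \tau-(\varrho-1)(\lambda(a)-\tau)\big)+O(1).\qedhere
\]
\end{proof}

\section{The uniform upper bounds}

\subsection{General discrete subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The set $G\cap\BB_Z(T)$ has diameter $O(T)$. Cover it by Theorem~\ref{thm:cover} and apply Lemma~\ref{lem:pack} to each of the $O(1)$ translates.
\end{proof}

\begin{proposition}\label{prop:counter}
For $n\ge3$ there is a cocompact lattice $\Gamma\subseteq\SL_n(\R)$ with $\sup_ZN_\Gamma(Z,2)=\infty$.
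\end{proposition}

\begin{proof}
Let $x\mapsto\bar x$ be the automorphism of $\mathcal O=\Z[2^{1/4}]$ that negates $2^{1/4}$, and let $\Gamma=\{\gamma\in\SL_n(\mathcal O):\bar\gamma^t\gamma=1\}$. At the two real places of $\Q(\sqrt2)$ this unitary group becomes $\SL_n(\R)$ and the compact group $\mathrm{SU}(n)$. So $\Gamma$ is a cocompact lattice in $\SL_n(\R)$; see \cite[Chapters 5 and 6]{Mor}. It contains $h=\diag(u,u^{-1},1,\dots,1)$, where $u=(1+2^{1/4})/(1-2^{1/4})$ is a unit of infinite order.

By cocompactness, $\diag(R^{-1},R^{-1},R^2,1,\dots,1)=\omega_R\gamma_R$ with $\gamma_R\in\Gamma$ and $\omega_R$ in a compact set. For each fixed $k$ we then have $\gamma_Rh^k-\gamma_R=O_k(1/R)$. Hence $N_\Gamma(\gamma_R,2)\to\infty$ as $R\to\infty$.
\end{proof}

\subsection{Counting frames}
We turn to Theorem~\ref{thm:forms}. Write $Q^t=\sigma Q$ with $\sigma=\pm1$. In the rest of this section, constants may depend on $Q$.

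\begin{lemma}\label{lem:frames}
Let $j\ge1$, and let $B$ be an integer $j\times j$ matrix with $B^t=\sigma B$. The number of $X\in\Z^{n\times j}$ with $X^tQX=B$ in any box of side $2T$ is $O(T^{j(n-j-\sigma)})$ if $n>2(j+\sigma)$, and $O(T^{j(n-j-\sigma)}\log T)$ if $n=2(j+\sigma)$.
\end{lemma}

The proof uses the familiar bound for theta sums in terms of excursions into a cusp; compare \cite{MW,GMO}.

\begin{proof}
The case $j=1$, $\sigma=-1$ is trivial, so assume that $j+\sigma\ge1$. Multiply $X$ by a fixed nonsingular integer matrix and clear denominators. This enlarges the box by a bounded factor, and reduces us to the case where $Q$ is diagonal with nonzero integer entries $q_i$, or a direct sum of blocks $q_i\big(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\big)$.

Let $\alpha$ run over the torus of real $j\times j$ matrices with $\alpha^t=\sigma\alpha$, modulo integer ones. Write $\mathrm e(x)=e^{2\pi ix}$ and $w_z(x)=e^{-\pi\|x-z\|^2/T^2}$. Majorise the box by a product of such Gaussians, one for each row of $X$, and detect the equation by integrating $\mathrm e(\operatorname{tr}(\alpha^t(X^tQX-B)))$. The count is then $\ll\int\prod_i|S_i(\alpha)|\,d\alpha$, where the factors are the $n$ or $n/2$ sums
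\[
S_i(\alpha)=\sum_{x\in\Z^j}w_{z_i}(x)\,\mathrm e(q_ix^t\alpha x)\quad\text{or}\quad S_i(\alpha)=\sum_{x,x'\in\Z^j}w_{z_i}(x)w_{z_i'}(x')\,\mathrm e(2q_ix^t\alpha x').
\]

For a lattice $\Lambda\subseteq\R^{2j}$ put $\vartheta(\Lambda)=\sum_{v\in\Lambda}e^{-\pi\|v\|^2/2}$. This is comparable to $\prod_i\max(1,1/\mu_i)$, where the $\mu_i$ are the successive minima. Define
\[
u_\alpha(x,y)=(x,y+\alpha x),\qquad d_T(x,y)=(x/T,Ty),\qquad\Theta(\alpha)=\vartheta(d_Tu_\alpha\Z^{2j}).
\]
Clearly $\Theta\ll T^j$. If $\sigma=1$, we open the square, substitute $x'=x+h$ and apply Poisson summation in $x$. This gives
\[
|S_i(\alpha)|^2\le T^j\sum_{h,y\in\Z^j}e^{-\pi\|h\|^2/(2T^2)}e^{-\pi T^2\|2q_i\alpha h+y\|^2/2}=T^j\Theta(2q_i\alpha).
\]
If $\sigma=-1$, Poisson summation in $x'$ bounds $T^{-j}|S_i(\alpha)|$ by the Gaussian mass of a translate of $d_Tu_{2q_i\alpha}\Z^{2j}$. By Poisson summation again, this mass is largest for the lattice itself, so $|S_i(\alpha)|\le T^j\Theta(2q_i\alpha)$. Multiplication by $2q_i$ preserves the measure on the torus. By H\"older's inequality, the count is in both cases
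\begin{equation}\label{eq:moment}
\ll T^{nj/2}\int\Theta(\alpha)^{n/2}\,d\alpha.
\end{equation}
It now suffices to prove that
\begin{equation}\label{eq:tail}
\operatorname{meas}\{\alpha:\Theta(\alpha)\ge\mu\}\ll\mu^{-(j+\sigma)}\qquad(\mu\ge1).
\end{equation}
Indeed, the integral in \eqref{eq:moment} is then $\ll1+\int_1^{O(T^j)}\mu^{n/2-j-\sigma-1}\,d\mu$, which gives the lemma.

The maps $u_\alpha$ and $d_T$ preserve the form $x^ty'-\sigma y^tx'$. So they lie in $\mathcal G=\Sp_j(\R)$ if $\sigma=1$, and in $\mathcal G=\mathrm{SO}(j,j)$ if $\sigma=-1$. Let $\Omega$ be a compact neighbourhood of the identity in the stabiliser of $\{y=0\}$. The sets $d_T\Omega d_T^{-1}$ lie in a fixed compact set, so $\vartheta(d_Tp\,u_\alpha\Z^{2j})\asymp\Theta(\alpha)$ for $p\in\Omega$. The map $(p,\alpha)\mapsto p\,u_\alpha$ is a diffeomorphism onto an open subset of $\mathcal G$. For $p\in\Omega$ and $\alpha$ in the unit cube, its Jacobian is $\asymp1$, and its image projects to $\mathcal G/\mathcal G(\Z)$ with bounded multiplicity. Since $d_T$ preserves Haar measure, the left side of \eqref{eq:tail} is at most a constant times the Haar measure of $\{\vartheta\gg\mu\}\subseteq\mathcal G/\mathcal G(\Z)$.

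By reduction theory \cite{Bor}, each point of $\mathcal G/\mathcal G(\Z)$ has a representative
\[
\omega\,\diag(e^{-t_1},\dots,e^{-t_j},e^{t_1},\dots,e^{t_j})\,f,
\]
with $\omega$ in a compact set, $f$ in a finite set of rational matrices, and $t$ in the positive chamber. In particular $|t_1|\ge\dots\ge|t_j|$. At such a point $\vartheta\asymp\exp(\sum_i|t_i|)$. The points with $t$ in a given unit cube have measure $O(e^{-E(t)})$, where
\[
E(t)=\sum_{i=1}^j(2j-2i+1+\sigma)|t_i|=(j+\sigma)\sum_{i=1}^j|t_i|+\sum_{i<k}\big(|t_i|-|t_k|\big)
\]
is the sum of the positive roots. Summing over the cubes with $\sum_i|t_i|\ge\log\mu-O(1)$ gives \eqref{eq:tail}.
\end{proof}

\subsection{Counting completions}
In this subsection and the next, $G$ is the full isometry group of $\omega(x,y)=x^tQy$ on $V=\R^n$. Choose mutually $\omega$-orthogonal hyperbolic pairs $f_{\pm1},\dots,f_{\pm p}$ with $\omega(f_i,f_{-i})=1$. Complete them to a basis of $V$ by $n-2p$ vectors that diagonalise the definite complement with entries $\pm1$. Declare this basis to be orthonormal, and let $K$ be the group of orthogonal elements of $G$. Each $\gamma\in G$ can be written as $kak'$ with $k,k'\in K$, where
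\[
af_{\pm i}=a_i^{\pm1}f_{\pm i},\qquad a_1\ge\dots\ge a_p\ge1,
\]
and $a$ fixes the other basis vectors. In these coordinates Haar measure is $\ll\prod_ia_i^{n-2i+1-\sigma}\,da_i/a_i$. Hence
\begin{equation}\label{eq:vol}
\vol(B_T)\ll T^{p(n-p-\sigma)},\quad\text{with an extra factor $\log T$ if $\sigma=1$ and $n=2p$.}
\end{equation}
The right side is the bound claimed in Theorem~\ref{thm:forms}.

Let $L\ge1$ be a constant, to be fixed below. For each $\gamma\in\Gamma\cap\BB_Z(T)$ fix a decomposition $\gamma=kak'$ and put
\[
\ell=\#\{i:a_i>LT\},\qquad j=\begin{cases}\ell&\text{if }\sigma=-1,\\ \max(\ell-1,0)&\text{if }\sigma=1.\end{cases}
\]
Let $V_\pm$ be the span of $f_{\pm1},\dots,f_{\pm j}$, let $V_0$ be the orthogonal complement of $V_+\oplus V_-$, and let $\pi_\pm$ be the projections onto $V_\pm$. The map $\pi_+k'$ has orthonormal rows. By the Cauchy--Binet formula, some $j$ standard basis vectors of $\Z^n$ span a space $E$ such that $\pi_+k':E\to V_+$ has an inverse of norm $O(1)$. Fix such an $E$, and call $(\ell,E)$ the \emph{type} of $\gamma$. There are $O(1)$ types.

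\begin{lemma}\label{lem:complete}
Let $\gamma\in\Gamma\cap\BB_Z(T)$ have type $(\ell,E)$. The number of $\gamma'\in\Gamma\cap\BB_Z(T)$ that agree with $\gamma$ on $E$ is
\[
\ll T^{(p-j)(n-p-j-\sigma)},
\]
with an extra factor $\log T$ if $\sigma=1$, $n=2p$ and $\ell<p$.
\end{lemma}

\begin{proof}
We have $k'E=\{x+\beta x+\zeta x:x\in V_+\}$ for bounded linear maps $\beta:V_+\to V_0$ and $\zeta:V_+\to V_-$. There is a bounded $Y\in\mathfrak g$ that equals $-\beta$ on $V_+$, maps $V_0$ to $V_-$ and kills $V_-$. It is given on $V_0$ by $\omega(Yv,x)=\omega(v,\beta x)$ for $x\in V_+$. Put $u=\exp Y$. Then
\[
uk'E=\{x+\zeta'x:x\in V_+\}
\]
with $\zeta':V_+\to V_-$ bounded. Moreover $aua^{-1}$ is bounded, because the eigenvalues of $a$ do not increase from $V_+$ to $V_0$ to $V_-$.

To each $\gamma'$ attach $g=uk'\gamma^{-1}\gamma'(uk')^{-1}\in G$. It fixes $uk'E$ pointwise, and
\[
a(g-1)=(aua^{-1})\,k^{-1}(\gamma'-\gamma)(uk')^{-1}.
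\]
Thus $\|a(g-1)\|\le C_1T$, where $C_1\ge1$ does not depend on $L$. Take $L=2C_1$. Let $g_i$ be the linear form giving the $f_i$-coordinate of $g$. Then
\begin{equation}\label{eq:rows}
1/2\le\|g_i\|\le3/2\qquad(1\le i\le\ell).
\end{equation}
In particular $\pi_+g$ is bounded. So is $\pi_-g$, because for $v\in V$ and $x\in V_+$ we have
\[
\omega(\pi_-gv,x)+\omega(\pi_+gv,\zeta'x)=\omega(gv,x+\zeta'x)=\omega(v,x+\zeta'x).
\]

Let $V_1$ be the orthogonal complement of $f_{\pm1},\dots,f_{\pm\ell}$, with projection $\pi_1$. Since $a$ has norm at most $LT$ on $V_1$, we have $\|a\pi_1g\|\ll T$. If $j<\ell$, then $\sigma=1$ and
\[
\omega(v,v)=2\sum_{i\le\ell}g_i(v)g_{-i}(v)+\omega(a\pi_1gv,a\pi_1gv).
\]
So the quadratic form $g_\ell g_{-\ell}$ has norm $O(T^2)$. The norm of a product of two linear forms is comparable to the product of their norms, so \eqref{eq:rows} gives $\|g_{-\ell}\|\ll T^2$. If $\sigma=1$ and $n=2p=2\ell$, then $V_1=0$, and the same argument shows that $g$ is bounded. In that case there are $O(1)$ integer matrices $\gamma^{-1}\gamma'$, as claimed.

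In the other cases, define $b\in G$ to be the identity on $V_\pm$, to equal $a$ on $V_1$, and, if $j<\ell$, to multiply $f_{\pm\ell}$ by $T^{\pm1}$. We have shown that $h=bg$ satisfies
\[
\|h\|\ll T,\qquad\|\pi_\pm h\|\ll1.
\]
As $h^{-1}$ is the $\omega$-adjoint of $h$, its restriction to $V_+\oplus V_-$ is a bounded isometric embedding. By Witt's theorem, the space of isometric embeddings of $V_+\oplus V_-$ is $G/G_0$, where $G_0$ is the isometry group of $V_0$. Hence $h\in h_0\Omega$, where $\Omega\subseteq G$ is a fixed compact set, $h_0\in G_0$ and $\|h_0\|\ll T$.

Let $U$ be a compact neighbourhood of the identity in $G_0$. By a maximal packing, the number of sets $h_0U$ needed to cover a ball of radius $O(T)$ in $G_0$ is bounded by a constant times the volume of such a ball. By \eqref{eq:vol} with $(n-2j,p-j)$ in place of $(n,p)$, this is within the bound of the lemma. If two of our elements $h,\tilde h$ lie in one set $h_0U\Omega$, then $h^{-1}\tilde h$ is bounded. So is its conjugate $\gamma'^{-1}\tilde\gamma'$, which is an integer matrix. Each such set therefore accounts for $O(1)$ matrices $\gamma'$.
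\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:forms}}
Fix a type $(\ell,E)$. The restriction $\gamma|_E$ consists of $j$ columns of $\gamma$, which lie in a box and have a prescribed Gram matrix. Lemma~\ref{lem:frames} bounds the number of these restrictions (there is just one if $j=0$), and Lemma~\ref{lem:complete} bounds the number of completions of each. The exponents add up to
\[
j(n-j-\sigma)+(p-j)(n-p-j-\sigma)=p(n-p-\sigma).
\]
We have $n>2(j+\sigma)$ unless $\sigma=1$ and $n=2p=2\ell$. In that case $n=2(j+\sigma)$, so Lemma~\ref{lem:frames} contributes a logarithm, while Lemma~\ref{lem:complete} does not. Thus at most one logarithm occurs, and only when $\sigma=1$ and $n=2p$.\qed

\section{The asymptotic formula for arbitrary boxes}

Let $G$ again be connected and semisimple, now without compact factors, and let $\Gamma$ be an irreducible lattice. We use exponential mixing in the following form; see \cite[\S3]{KM}, together with \cite{KS} for the spectral gap in the cocompact case. There are $\eta>0$ and an $L^2$-Sobolev norm $\mathcal S$ such that, for real $\phi\in C_c^\infty(G/\Gamma)$ with $\int\phi=1$ and all $h\in G$,
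\begin{equation}\label{eq:mix}
\int_{G/\Gamma}\phi(hx)\phi(x)\,dx=\frac1{\vol(G/\Gamma)}+O\big(\mathcal S(\phi)^2\|h\|^{-\eta}\big).
\end{equation}
We may assume that $\eta<d$.

A semialgebraic set has \emph{complexity} at most $D$ if it is defined by a Boolean combination of at most $D$ polynomial conditions of degree at most $D$. The next result is an analogue of Davenport's lemma \cite{Dav}. The second half of its proof is the smoothing argument of \cite{DRS,EM}.

\begin{proposition}\label{prop:dav}
There is $\delta_0>0$ such that, for every semialgebraic set $E\subseteq B_T$ of complexity at most $D$,
\[
\#(\Gamma\cap E)=\frac{\vol(E)}{\vol(G/\Gamma)}+O_D(T^{d-\delta_0}).
\]
\end{proposition}

\begin{proof}
We may assume that $T$ is large. For small $\varepsilon>0$, let $U_\varepsilon$ be the exponential of the open $\varepsilon$-ball in $\mathfrak g$. Put
\[
E^+=U_\varepsilon EU_\varepsilon,\qquad E^-=\{g:U_\varepsilon gU_\varepsilon\subseteq E\}.
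\]
We claim that
\begin{equation}\label{eq:round}
\vol(E^+\setminus E^-)\ll_D\varepsilon\,v(T).
\end{equation}
Fix a compact neighbourhood $U$ of the identity. For $g\in G$, the set $\{(u,u')\in G^2:ugu'\in E\}$ is semialgebraic of complexity $O_D(1)$, uniformly in $g$. So is its boundary $\partial_g$ in $G^2$, which has dimension less than $2\dim G$. By \cite[Chapter 5]{YC}, the part of $\partial_g$ in a fixed bounded set is covered by $O_D(\varepsilon^{1-2\dim G})$ balls of radius $\varepsilon$.

If $u,u'\in U$ and $ugu'\in E^+\setminus E^-$, then the connected set $U_\varepsilon u\times u'U_\varepsilon$ meets $\partial_g$. Hence such pairs $(u,u')$ have measure $O_D(\varepsilon)$, and there are none unless $\|g\|\ll T$. Integrating over $g$ and using that Haar measure is bi-invariant, we get $\vol(U)^2\vol(E^+\setminus E^-)\ll_D\varepsilon\,v(T)$. This is \eqref{eq:round}.

Let $\varphi\ge0$ be a smooth bump function on $U_\varepsilon$ with integral $1$, and put $\phi(g\Gamma)=\sum_{\gamma\in\Gamma}\varphi(g\gamma)$. We can arrange that $\mathcal S(\phi)^2\ll\varepsilon^{-A}$ for a constant $A$. Let $\Phi(h)$ be the left side of \eqref{eq:mix}. Unfolding gives
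\[
\int_{E^\pm}\Phi(h)\,dh=\sum_{\gamma\in\Gamma}\iint\varphi(u)\varphi(u')\mathbf 1_{E^\pm}(u\gamma u'^{-1})\,du\,du'.
\]
Thus $\#(\Gamma\cap E)$ lies between these two integrals. By \eqref{eq:mix}, \eqref{eq:round} and a dyadic decomposition of $\|h\|$, each of them equals
\[
\frac{\vol(E)}{\vol(G/\Gamma)}+O_D\big(\varepsilon\,v(T)+\varepsilon^{-A}T^{d-\eta/2}\big).
\]
The choice $\varepsilon=T^{-\eta/(2A+2)}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
The set $S=G\cap\BB_Z(T)$ is semialgebraic of complexity $O(1)$.

In case (2), Theorem~\ref{thm:cover} and Lemma~\ref{lem:pack} cover $S$ by $O(1)$ sets $\gamma_1B_{CT}\gamma_2$ with $\gamma_1,\gamma_2\in\Gamma$. Removing overlaps, we write $S$ as a disjoint union of $O(1)$ sets $\gamma_1E\gamma_2$, where each $E\subseteq B_{CT}$ is semialgebraic of complexity $O(1)$. Multiplication by $\gamma_1$ and $\gamma_2$ changes neither the volume nor the number of lattice points. So the formula follows from Proposition~\ref{prop:dav}.

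In case (1), Theorems~\ref{thm:upper} and~\ref{thm:cover} allow us to assume that $T$ is large. Choose $\varepsilon>0$ with $(1+\varepsilon)(d-\delta_0)<d$. If some element of $S$ has norm at most $T^{1+\varepsilon}$, then $S$ lies in a ball of radius $O(T^{1+\varepsilon})$, and we apply Proposition~\ref{prop:dav} to $S$ itself. Otherwise, Proposition~\ref{prop:far} covers $S$ by $O(1)$ left translates of a ball of radius $O(T^{1-\varepsilon'})$, for a fixed $\varepsilon'\in(0,1)$. Using Lemma~\ref{lem:pack}, we see that both $N_\Gamma(Z,T)$ and $\vol(S)$ are then $O(T^{d-\delta})$ for some $\delta>0$.
\end{proof}

\end{document}
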